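\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}

\title{Equilibria of Power-Law Repulsion on the Line\\
Are Equally Spaced: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A question of Benjamini asks whether points on the line that repel each
other by an inverse-square force can be at rest without being equally
spaced.  Ferudun recently proved that they cannot, for all forces $d^{-s}$
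with $1<s\le2$, by establishing the recurrence of a long-range random walk.
We give a proof of about one page that uses only elementary calculus and
works for every $s>1$.  The balance of forces at the two ends of a gap says
that a certain scale-invariant series of positive terms has sum $2$.  We
compare these series term by term for two adjacent gaps whose ratio is
nearly extremal, and find that the extremal ratio is $1$.  The argument
also applies to principal-value equilibria, for every $s>0$.
\end{abstract}

\section{Introduction}

In 2015, I.~Benjamini \cite{Ben15} asked which locally finite
configurations of points on the real line are in equilibrium when two
points at distance $d$ repel each other with force $d^{-2}$.  By symmetry
an arithmetic progression is one, and the question was whether there are
others.

Georgakopoulos and Kolountzakis \cite{GK17} allowed any strictly decreasing
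force law.  They showed that an equilibrium with a longest or a shortest
gap is equally spaced \cite[Theorem~1]{GK17}, and observed that adjacent
gaps have bounded ratio \cite[Proposition~1]{GK17}.  Ferudun
\cite[Theorem~1.2]{Fer26} then settled Benjamini's question, together with
its analogue for the forces $d^{-s}$, $1<s\le2$.  That proof views the gaps
as a positive harmonic function on an electrical network with long-range
edges.  It derives recurrence from a Doob transform, the Dirichlet
principle and an energy estimate for cut-off functions, and it concludes by
martingale convergence.  Exponents $s>2$ are left open there
\cite[Remark~5.3]{Fer26}.

In this note we obtain the theorem from a direct comparison of two adjacent
gaps.  The notion of equilibrium is the one used in \cite{Fer26}.

\begin{definition}\label{def:eq}
For $s>1$, we call a locally finite set $X\subset\R$ with $|X|\ge2$ an
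\emph{$s$-equilibrium} if the forces from the left and from the right are
finite and equal at each of its points:
\begin{equation}\label{eq:balance}
\sum_{y\in X,\;y<x}(x-y)^{-s}=\sum_{y\in X,\;y>x}(y-x)^{-s}<\infty
\qquad(x\in X).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
For every $s>1$, the $s$-equilibria are exactly the sets $\alpha\Z+\beta$
with $\alpha>0$ and $\beta\in\R$.
\end{theorem}

\begin{remark}[Conventions and scope]
Condition \eqref{eq:balance} is equivalent to the two conditions of
\cite[Definition~1.1]{Fer26}, finite total force and zero net force.  So
the range $1<s\le2$ of Theorem~\ref{thm:main} is the full statement of
\cite[Theorem~1.2]{Fer26}; in particular, we assume no upper or lower bound
on the gaps.  The proof relies on no result from the literature.
\end{remark}

\paragraph{Idea of the proof.}
The two endpoints of a gap push each other apart, while every other point
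squeezes them together.  If lengths are measured in units of the gap, the
balance between these effects reads $\sum\psi(t)=2$, where $t$ runs over
the distances of the other points from the gap and $\psi$ is positive and
decreasing (Lemma~\ref{lem:identity}).  Let $q$ be the infimum of the
ratios $g_{n-1}/g_n$ of adjacent gaps, and suppose for a moment that it is
attained at $n$.  Then each term of the series for $g_{n-1}$ is at most the
corresponding term for $g_n$.  Both sums are $2$, so the terms agree, and
the gaps form a geometric progression.  If $q<1$, the points then
accumulate on the left, which is impossible.
Proposition~\ref{prop:comparison} carries out this comparison when the
infimum is only approached.  Thus $q\ge1$, and reflecting the line shows
that all gaps are equal.

\section{The gaps satisfy a scale-invariant identity}\label{sec:identity}

Let $X$ be an $s$-equilibrium.  It has no smallest or largest point, since
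at such a point exactly one of the sums in \eqref{eq:balance} would vanish.
Being locally finite, $X$ can therefore be listed as a strictly increasing
sequence $(a_n)_{n\in\Z}$ that is unbounded in both directions.  Put
$g_n=a_{n+1}-a_n$ and, for $k\ge1$,
\begin{equation}\label{eq:t}
t_{n,k}=\frac{g_{n+1}+\dots+g_{n+k}}{g_n},\qquad
t_{n,-k}=\frac{g_{n-1}+\dots+g_{n-k}}{g_n}.
\end{equation}
These are the distances, in units of $g_n$, from the interval
$[a_n,a_{n+1}]$ to the $k$-th point on its right and on its left.

For $t>0$ let
\[
\psi(t)=t^{-s}-(t+1)^{-s}=s\int_0^1(t+u)^{-s-1}\,du .
\]
The function $\psi$ is positive, continuous and strictly decreasing, and
$\psi(t)\to\infty$ as $t\to0$.  For $\theta\ge1$, inserting
$t/\theta+u\ge(t+u)/\theta$ in the integral gives
\begin{equation}\label{eq:scaling}
\psi(t/\theta)\le\theta^{s+1}\psi(t).
\end{equation}

\begin{lemma}[Balance of a gap]\label{lem:identity}
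An $s$-equilibrium satisfies
\begin{equation}\label{eq:identity}
\sum_{k\ne0}\psi(t_{n,k})=2\qquad\text{for all }n\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
After multiplication by $g_n^s$, condition \eqref{eq:balance} at $a_n$ and
at $a_{n+1}$ becomes
\[
\sum_{k\ge1}t_{n,-k}^{-s}=1+\sum_{k\ge1}(t_{n,k}+1)^{-s},\qquad
\sum_{k\ge1}t_{n,k}^{-s}=1+\sum_{k\ge1}(t_{n,-k}+1)^{-s}.
\]
All four series converge, and the sum of the two equations is
\eqref{eq:identity}.
\end{proof}

\section{The comparison and the proof of the theorem}\label{sec:comparison}

The properties of $\psi$ listed above hold for all $s>0$, and so does the
next statement.

\begin{proposition}\label{prop:comparison}
Let $s>0$, and let $(a_n)_{n\in\Z}$ be strictly increasing and unbounded in
both directions.  If \eqref{eq:identity} holds, then all gaps $g_n$ are
equal.
\end{proposition}

\begin{proof}
Put $q_n=g_{n-1}/g_n=t_{n,-1}$ and $q=\inf_nq_n$.  By \eqref{eq:identity},
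$\psi(q_n)\le2$ for all $n$, so $q>0$.  Suppose that $q<1$.  Fix $T>1$ so
large that
\begin{equation}\label{eq:T}
T/q-1>T .
\end{equation}
Consider any $n$ with $q_n<1$, and let $\theta=q_n/q\ge1$.

\emph{Step 1: a bound for every term.}  We have $g_{j-1}\ge qg_j$ for all
$j$, while $g_{n-1}=q_ng_n$.  Hence \eqref{eq:t} gives
$t_{n-1,k}\ge t_{n,k}/\theta$ for all $k\ne0$.  By \eqref{eq:scaling} and
the monotonicity of $\psi$, the numbers
$\theta^{s+1}\psi(t_{n,k})-\psi(t_{n-1,k})$ are nonnegative.  By
\eqref{eq:identity} their sum is $2(\theta^{s+1}-1)$.  None of them exceeds
this sum, and $\theta\ge1$, so
\begin{equation}\label{eq:every}
\psi(t_{n,k})-\psi(t_{n-1,k})\le2(\theta^{s+1}-1)\qquad(k\ne0).
\end{equation}

\emph{Step 2: the choice of one term.}  Since $t_{n,-1}=q_n<T$ and
$t_{n,-m}\to\infty$ as $m\to\infty$, there is an $m\ge1$ with
$t_{n,-m}\le T<t_{n,-m-1}$.  By \eqref{eq:t},
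\[
t_{n-1,-m}=\frac{t_{n,-m-1}}{q_n}-1>\frac{T}{q_n}-1>0 .
\]
As $\psi$ decreases, \eqref{eq:every} with $k=-m$ yields
\[
\psi(T)-\psi(T/q_n-1)\le2\bigl((q_n/q)^{s+1}-1\bigr).
\]
Let $n$ run through a sequence of indices, possibly constant, along which
$q_n\to q$.  In the limit $\psi(T)\le\psi(T/q-1)$.  This contradicts
\eqref{eq:T}, because $\psi$ is strictly decreasing.

Thus $q\ge1$, that is, $g_{n-1}\ge g_n$ for all $n$.  The reflected
sequence $(-a_{-n})_{n\in\Z}$ has the same gaps in the opposite order, so
it too satisfies the hypotheses.  Applying the result to it gives
$g_{n-1}\le g_n$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:identity} and Proposition~\ref{prop:comparison}, an
$s$-equilibrium equals $g_0\Z+a_0$.  In the other direction, at any point
of $\alpha\Z+\beta$ each sum in \eqref{eq:balance} is
$\alpha^{-s}\sum_{k\ge1}k^{-s}$, which is finite for $s>1$.
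\end{proof}

\section{Remarks}\label{sec:remarks}

\begin{remark}[Principal values]\label{rem:pv}
The finiteness of the one-sided forces was needed only to derive
\eqref{eq:identity}.  So the proof extends to the principal-value reading
left open in \cite[Remark~5.4]{Fer26}.  Let $s>0$, let $X$ be locally
finite with $|X|\ge2$, and suppose that for each $x\in X$
\[
S_R(x):=\sum_{y\in X,\;0<|y-x|\le R}\sgn(y-x)\,|y-x|^{-s}\longrightarrow0
\qquad\text{as }R\to\infty .
\]
We claim that $X$ is an arithmetic progression.  As before, $X$ has no
smallest or largest point, and we use the notation \eqref{eq:t}.  Fix $n$.
For an integer $M\ge2$, collecting the contributions of each point of $X$
gives
\[
g_n^s\bigl(S_{Mg_n}(a_{n+1})-S_{Mg_n}(a_n)\bigr)
=-2+\sum_{k:\,t_{n,k}\le M-1}\psi(t_{n,k})+B_M,
\]
where $B_M\ge0$ is the sum of $t_{n,k}^{-s}$ over the $k$ with
$M-1<t_{n,k}\le M$.  The left side tends to $0$.  Hence
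$\sigma:=\sum_{k\ne0}\psi(t_{n,k})\le2$ and $B_M\to2-\sigma$.  For
$1\le t\le M$ we have $\psi(t)\ge s(2t)^{-s-1}\ge s2^{-s-1}t^{-s}/M$, so
$\sum_MB_M/M<\infty$.  The limit of $B_M$ must therefore be $0$.  This
proves \eqref{eq:identity}, and Proposition~\ref{prop:comparison} gives the
claim.
\end{remark}

\begin{remark}[Other force laws]
Two features of the force $d^{-s}$ drive the argument.  Its convexity makes
$\psi$ decreasing, and its homogeneity lets us compare gaps of different
lengths by means of the same function $\psi$.  A general strictly
decreasing force has neither property, and we do not settle
\cite[Problem~1]{GK17} in that generality.
\end{remark}

\paragraph{Related work.}
The idea of comparing the forces at the two ends of a gap goes back to
\cite{GK17}.  The closest precursor of Lemma~\ref{lem:identity} is the
proof of \cite[Lemma~2.2]{Fer26}, which combines the same two equations and
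also uses reflection.  In our notation it retains a single term of
\eqref{eq:identity} and arrives at $\psi(q_n)\le2$, the ratio bound that
feeds the energy estimate of that paper.  Our contribution is to keep the
whole series and compare it at adjacent gaps.  This improves the ratio
bound to $1$, after which nothing remains to be proved.

Comparing a positive solution with a multiple of its own translate is a
classical device for linear equations.  It underlies the description of
positive harmonic functions on abelian groups in terms of exponentials, due
to Choquet and Deny \cite{CD60} and, for lattices, to Doob, Snell and
Williamson \cite{DSW60}.  Working at a point where the ratio is almost
extremal is a folklore way of proving the Liouville theorem on $\Z^d$.
Proposition~\ref{prop:comparison} adapts this device to the nonlinear
equation \eqref{eq:identity}.

\paragraph{Scope.}
For $1<s\le2$, Theorem~\ref{thm:main} is due to Ferudun \cite{Fer26}, and
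only the proof is new.  To our knowledge, the case $s>2$ and the statement
in Remark~\ref{rem:pv} have not been proved before.

\paragraph{Use of AI tools.}
An AI system found the proof and wrote this note.  No step depends on a
machine computation.

\end{document}
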